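\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{lmodern}
\usepackage[text={5.8in,8.5in},centering]{geometry}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\tI}{\widetilde{\mathcal{I}}}
\newcommand{\Sg}{\mathrm{Sg}}
\newcommand{\ep}{\epsilon}

\title[A necessary and sufficient cone condition]{A necessary and sufficient cone condition in Aubry--Mather theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
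\maketitle

\selectlanguage{french}
\begin{abstract}
D'après Zhang, le cône paratingent d'un ensemble d'Aubry est situé entre les fibrés de Green. Nous renforçons cette condition en tenant compte de l'action, et nous établissons la réciproque, à un potentiel de $2$-jet nul près. Le cône obtenu est atteint par des hamiltoniens lisses.
\end{abstract}
\selectlanguage{english}
\begin{abstract}
By a theorem of Zhang, the paratingent cone of an Aubry set lies between the Green bundles. We strengthen this condition by including the action, and prove that the stronger condition is also sufficient: an invariant set satisfying it becomes the calibrated set of a critical subsolution, after adding a potential whose $2$-jet vanishes on the set. The original condition is not sufficient. In every dimension $n\ge3$ we also construct a smooth Hamiltonian for which both inclusions are equalities at a point where the Green bundles differ by rank $n-2$.
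\end{abstract}

\section{Introduction}

Consider a $C^2$ Tonelli Hamiltonian $H$ on $\T^n\times\R^n$, with flow $\phi_t$ and Lagrangian $L$, and let $\pi$ be the projection to $\T^n$. A function $w$ is a \emph{subsolution at level $c$} if
\[
w(\gamma(b))-w(\gamma(a))\le\int_a^b\big(L(\gamma,\dot\gamma)+c\big)\,dt
\]
for all absolutely continuous curves. Equivalently, $w$ is Lipschitz and $H(x,dw)\le c$ almost everywhere. A curve is \emph{calibrated} if equality holds on every interval. The least possible level is called \emph{critical}, and only there can a calibrated curve be defined on all of $\R$.

For a critical subsolution $w$, the \emph{calibrated set} $\tI(w)$ is the union of the orbits whose projections are calibrated on $\R$. It is a compact graph in the critical energy level. The Aubry set $\tA$ is the intersection of all the $\tI(w)$, and the Mañé set is their union. The Mather set is the largest support of an invariant probability on $\tA$. See \cite{Fat,FFR} for these facts.

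Calibrated orbits have no conjugate points. They therefore carry the Green bundles $\cG_\pm(z)$, which are the graphs of symmetric matrices $G_-(z)\le G_+(z)$. Put
\[
C_z=\{(h,Sh):\ h\in\R^n,\ G_-(z)\le S\le G_+(z)\}.
\]
The \emph{paratingent cone} $\cP_z(K)$ of a set $K$ consists of the limits of $t_j(z_j'-z_j)$, where $t_j>0$ and $z_j,z_j'\in K$ tend to $z$. The next theorem improved results of Arnaud \cite{Arn11,Arn12} and answered two questions from \cite{Arn16}. To our knowledge it is the strongest published result of its kind.

\begin{thm}[Zhang \cite{Zha}]\label{thm:zhang}
The inclusion $\cP_z(\tA)\subset C_z$ holds at every $z\in\tA$.
\end{thm}

Thus the $2$-jet of $H$ along an Aubry set restricts the shape of the set. We determine all the restrictions that the $2$-jet imposes on a calibrated set.

Let $u$ be a function on $\pi K$. For nearby points $z=(x,p)$ and $z'=(x',p')$ of $K$, set
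\[
\sigma_u(z,z')=u(x')-u(x)-\tfrac12(p+p')\cdot(x'-x).
\]
We add this quantity to both cones as an extra coordinate.
\begin{itemize}
\item The \emph{lifted paratingent cone} $\hP_z(K,u)\subset\R^{2n}\times\R$ consists of the limits of $\big(t_j(z_j'-z_j),\,t_j^2\sigma_u(z_j,z_j')\big)$, with $t_j,z_j,z_j'$ as above.
\item Write $\omega((h,k),(h',k'))=h\cdot k'-k\cdot h'$. Following \cite{Zha}, put $\Sg_z(v)=\omega(v_-,v_+)$ if $v=v_-+v_+$ with $v_\pm\in\cG_\pm(z)$, and $\Sg_z(v)=-\infty$ if there is no such decomposition. The \emph{lifted Green cone} is
\[
\hC_z=\{(v,a):\ 2|a|\le \Sg_z(v)\}.
\]
\end{itemize}
By \cite[Proposition 2.2]{Zha} we have $C_z=\{\Sg_z\ge0\}$, so $\hC_z$ projects onto $C_z$.

Let $K$ be invariant. A \emph{modification of $H$ off $K$} is a $C^2$ Tonelli Hamiltonian with the same $2$-jet as $H$ at every point of $K$. On $K$ it has the same flow, linearized flow and Green bundles as $H$.

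\begin{thm}\label{thm:main}
Let $K$ be a nonempty compact invariant subset of an energy level, on which $\pi$ is injective. Let $u:\pi K\to\R$ be continuous. The following are equivalent.
\begin{enumerate}
\item For some modification of $H$ off $K$, the function $u$ extends to a critical subsolution $w$ with $K\subset\tI(w)$.
\item The orbits in $K$ have no conjugate points, and
\[
\hP_z(K,u)\subset\hC_z\qquad\text{for all }z\in K.
\]
\item There is $V\in C^2(\T^n)$, smooth and positive outside $\pi K$ and with zero $2$-jet on $\pi K$, such that $u$ extends to a critical subsolution $w$ of $H-V$ with $\tI(w)=K$.
\end{enumerate}
\end{thm}

For $K=\tA$, the implication (1)$\Rightarrow$(2) sharpens Theorem~\ref{thm:zhang}. Its proof also covers secants from the Aubry set to the Mañé set, and bounds Mather's semi-distance by $\Sg_z$ (Proposition~\ref{prop:nec}). The main new point is the converse, which leads to a description of the possible Mather and Aubry sets.

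Call $K$ \emph{admissible} if it is as in Theorem~\ref{thm:main} and satisfies (2) for some $u$. Call $K$ \emph{$\ell^2$-chain recurrent} if for all $z\in K$ and $\ep>0$ there are $m\ge1$, points $z_0=z,z_1,\dots,z_m=z$ of $K$ and times $t_i\ge1$ with $\sum|\phi_{t_i}z_i-z_{i+1}|^2<\ep$. This holds, with $m=2$, when the flow on $K$ is non-wandering.

\begin{thm}\label{thm:real}
Let $K$ be a nonempty compact invariant set.
\begin{enumerate}
\item $K$ is the Mather set of a modification of $H$ off $K$ if and only if it is admissible and is the support of an invariant probability.
\item If $n\le2$, then $K$ is the Aubry set of such a modification if and only if it is admissible and chain recurrent.
\item For any $n$, an $\ell^2$-chain recurrent set $K$ is the Aubry set of such a modification if and only if it is admissible.
\end{enumerate}
\end{thm}

The condition of Theorem~\ref{thm:zhang} cannot replace the lifted one in these statements. Moreover, the converse fails in the class $C^{2,\alpha}$ for every $\alpha>0$, even when $H$ is smooth (Proposition~\ref{prop:snow}). One might therefore hope for a smaller cone in the smooth class. The last theorem shows that the cone is attained there.

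\begin{thm}\label{thm:sharp}
For every $n\ge3$ there are a $C^\infty$ Tonelli Hamiltonian on $\T^n\times\R^n$, a critical subsolution $w$ and a point $z\in\tA$ such that $G_+(z)-G_-(z)$ has rank $n-2$ and
\[
\hP_z(\tA,w)=\hC_z,\qquad \cP_z(\tA)=C_z .
\]
\end{thm}

We do not address equality in ranks $n-1$ and $n$. We also leave open the exact recurrence condition for Aubry sets when $n\ge3$.

For $G_\pm=\pm I$, the inequality defining $\hC_z$ is the $C^{1,1}$ interpolation condition of Wells \cite{Wel} and Le Gruyer \cite{LeG}. Its necessity, proved in Section~\ref{sec:cone}, is close to Zhang's argument, in which two one-sided inequalities are added and the values of the function cancel. In Section~\ref{sec:sub} we pass from the cone condition to minimality on bounded time intervals, and from there to a subsolution. Section~\ref{sec:aubry} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:real}, and Section~\ref{sec:smooth} treats smooth Hamiltonians.

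\section{The lifted cone and the action}\label{sec:cone}

We subtract a constant from $H$ so that the level under consideration is $0$. We write $A\xi^2$ for $A\xi\cdot\xi$.

\subsection{A variational formula}
Let the orbit of $z$ have no conjugate points. For $T\ne0$, the image under $D\phi_T$ of the vertical at $\phi_{-T}z$ is the graph of a symmetric matrix $G_T$. As $T\to+\infty$, the matrices $G_{\pm T}$ converge strictly monotonically to $G_\pm$ (see \cite{CI,Arn12}), and
\begin{equation}\label{eq:green}
G_{-T}<G_-\le G_+<G_T\qquad(T>0).
\end{equation}
Put $G_{\pm\infty}=G_\pm$. For $0<T\le\infty$, $v=(h,k)$ and $\xi\in\R^n$, let
\[
Q_T(v,\xi)=G_T\,\xi^2-G_{-T}(\xi-h)^2-k\cdot(2\xi-h).
\]

\begin{lem}\label{lem:var}
We have $\Sg_z(v)=\inf_\xi Q_\infty(v,\xi)$. If $((0,k),a)\in\hC_z$, then $k=0$ and $a=0$.
\end{lem}
\begin{proof}
The function $Q_\infty(v,\cdot)$ is a convex quadratic polynomial. Its critical points solve $k=G_+\xi+G_-(h-\xi)$, so they correspond to the decompositions $v=v_-+v_+$ with $v_+=(\xi,G_+\xi)$. If there is none, the infimum is $-\infty$. Otherwise, substituting for $k$ gives the value $(G_+-G_-)\xi\cdot(h-\xi)=\omega(v_-,v_+)$.

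For $h=0$ we have $Q_\infty=(G_+-G_-)\xi^2-2k\cdot\xi$. Its infimum is negative if $k\neq0$, and zero if $k=0$.
\end{proof}

\subsection{The local action}
Let the orbit of $z_0=(x_0,p_0)$ have no conjugate points, let $\gamma_0$ be its projection, and let $a<b$. By the implicit function theorem, points $x,y$ near $\gamma_0(a),\gamma_0(b)$ are joined during $[a,b]$ by a unique orbit near that of $z_0$. Its action $A_{a,b}(x,y)$ has differential $p(b)\,dy-p(a)\,dx$, where $p(t)$ is the momentum of the orbit. Hence $A_{a,b}$ is $C^2$, and along $\gamma_0$
\[
\partial^2_{22}A_{-T,0}=G_T(z_0),\qquad \partial^2_{11}A_{0,T}=-G_{-T}(z_0).
\]
We need the classical sufficiency theorem of Weierstrass in a uniform form.

\begin{lem}\label{lem:weier}
Every curve $\gamma$ that is uniformly close enough to $\gamma_0$ on $[a,b]$ has action at least $A_{a,b}(\gamma(a),\gamma(b))$.
\end{lem}
\begin{proof}
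For $x_*$ near $\gamma_0(a-1)$, consider $S(t,y)=A_{a-1,t}(x_*,y)$. By compactness of $[a,b]$, it is defined on a tube around $\gamma_0|_{[a,b]}$ that does not depend on $x_*$. It solves $\partial_tS+H(y,\partial_yS)=0$. By Fenchel's inequality, the action of $\gamma$ is at least $S(b,\gamma(b))-S(a,\gamma(a))$.

Take for $x_*$ the position at time $a-1$ of the nearby orbit joining the endpoints of $\gamma$. Then this difference equals $A_{a,b}(\gamma(a),\gamma(b))$.
\end{proof}

Fix $T>0$. Let $z=(x,p)$ and $z'=(x',p')$ be near $z_0$, and let $u$ calibrate their orbits. The cost of switching from one orbit to the other through a point $y$ is
\[
\Delta(z,y,z')=A_{-T,0}(\pi\phi_{-T}z,y)+A_{0,T}(y,\pi\phi_Tz')-u(\pi\phi_Tz')+u(\pi\phi_{-T}z).
\]

\begin{lem}\label{lem:exp}
As $(z,y,z')\to(z_0,x_0,z_0)$,
\[
\Delta(z,y,z')=\tfrac12Q_T(z'-z,y-x)-\sigma_u(z,z')+o\big(|y-x|^2+|y-x'|^2\big).
\]
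Here $Q_T$ is taken at $z_0$, and the error does not depend on $u$.
\end{lem}
\begin{proof}
Write $z'-z=(h,k)$ and $\xi=y-x$. Expand the first action at $y=x$ and the second at $y=x'$. By calibration, $\Delta$ equals
\[
u(x)-u(x')+p\cdot\xi-p'\cdot(\xi-h)+\tfrac12G_T\xi^2-\tfrac12G_{-T}(\xi-h)^2
\]
up to the stated error. Now substitute $u(x)-u(x')=-\sigma_u-\frac12(p+p')\cdot h$.
\end{proof}

\begin{prop}\label{prop:nec}
Let $w_j$ be critical subsolutions, and let $z_j,z_j'\in\tI(w_j)$ tend to a point $z$ of the Mañé set. If $t_j>0$ and $t_j(z_j'-z_j)\to v$, then
\[
\limsup_j\,2t_j^2|\sigma_{w_j}(z_j,z_j')|\le\Sg_z(v).
\]
\end{prop}
\begin{proof}
Along a subsequence on which $t_j$ is bounded, both sides vanish, since the $w_j$ are equi-Lipschitz. So assume $t_j\to\infty$. Fix $T$ and $\xi$, and put $y_j=\pi z_j+\xi/t_j$. As $w_j$ is a subsolution, $\Delta(z_j,y_j,z_j')\ge0$. Lemma~\ref{lem:exp} gives
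\[
\limsup 2t_j^2\sigma_{w_j}(z_j,z_j')\le Q_T(v,\xi).
\]
Let $T\to\infty$ and minimize over $\xi$. Exchanging $z_j$ and $z_j'$ changes the signs of $\sigma$ and $v$, and $\Sg_z$ is even.
\end{proof}

In particular, $v\in C_z$ whenever $z_j\in\tA$ and $z'_j$ lies in the Mañé set. Also, Mather's semi-distance on $\pi\tA$ is given by
\begin{equation}\label{eq:delta}
\delta_M(x,x')=\max\{(w-w')(x')-(w-w')(x)\},
\end{equation}
where $w,w'$ range over critical subsolutions \cite[Section 2.3]{FFR}. So for $z_j,z_j'\in\tA$, the inequality $\Sg_z(v)\ge0$ of Theorem~\ref{thm:zhang} improves to
\[
\Sg_z(v)\ge\limsup t_j^2\,\delta_M(\pi z_j,\pi z_j').
\]

\section{From tangent cones to subsolutions}\label{sec:sub}

Throughout this section, $K\subset\{H=0\}$ and $u$ satisfy condition (2) of Theorem~\ref{thm:main}. Put $F=\pi K$ and $\rho(x)=\operatorname{dist}(x,F)$. The letter $C$ denotes constants that depend only on $H$, $K$ and $u$.

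\begin{prop}\label{prop:ext}
The function $u$ calibrates the orbits in $K$. It has a Lipschitz extension $w$ with $H(x,dw)\le\eta(\rho)\rho^2$ almost everywhere, where $\eta\ge0$ is bounded and nondecreasing, and $\eta(r)\to0$ as $r\to0$.
\end{prop}

\subsection{A first extension}
For nearby $z,z'\in K$ we have
\begin{equation}\label{eq:whit}
|p'-p|+|\sigma_u(z,z')|^{1/2}\le C|x'-x|.
\end{equation}
Indeed, suppose that along a sequence of pairs the left side $r_j$ satisfies $|x_j'-x_j|=o(r_j)$. The $r_j$ are bounded and $\pi|_K$ is injective, so along a subsequence both points tend to the same $z\in K$. Taking $t_j=1/r_j$ gives a nonzero element $((0,k),a)$ of $\hP_z(K,u)$. This contradicts Lemma~\ref{lem:var}.

\begin{lem}\label{lem:first}
There is $f\in C^{1,1}(\T^n)$ such that $f=u$ on $F$, the graph of $df$ contains $K$, and $|H(x,df)|\le C\rho^2$.
\end{lem}
\begin{proof}
By \eqref{eq:whit}, Whitney's extension theorem \cite[Chapter VI]{Ste} and a partition of unity give $f_0\in C^{1,1}(\T^n)$ with the first two properties.

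For some $\tau>0$, the method of characteristics gives a $C^1$ solution $(f_t)_{0\le t\le\tau}$ of $\partial_tf_t+H(x,df_t)=0$. The $df_t$ are equi-Lipschitz, and $\phi_t$ maps the graph of $df_0$ onto that of $df_t$. (Apply \cite[Section 1]{Ber} after cutting off $H$ for large $p$.)

Since $K$ is invariant, it lies in the graph of every $df_t$. Hence $\partial_tf_t=0$ on $F$, and all the $f_t$ have the same $1$-jet on $F$. It follows that $|df_t-df_s|\le C\rho$ and $|f_t-f_s|\le C\rho^2$.

Let $f=\frac1\tau\int_0^\tau f_t\,dt$, and expand $H(x,df_t)$ at $df$. The linear term has mean zero, so
\[
H(x,df)=\frac1\tau\int_0^\tau H(x,df_t)\,dt+O(\rho^2)=\frac{f_0-f_\tau}{\tau}+O(\rho^2)=O(\rho^2).\qedhere
\]
\end{proof}

For a velocity $v\in\R^n$, put
\[
X(x)=\partial_pH(x,df(x)),\qquad \ell(x,v)=L(x,v)-df(x)\cdot v,\qquad e=|v-X(x)|.
\]
The field $X$ is Lipschitz, and its integral curves through $F$ are the projected orbits of $K$. The function $\ell(x,\cdot)$ attains its minimum $-H(x,df)$ at $X(x)$. In particular $\ell=0$ along the orbits in $K$, so $u$ calibrates them.

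Let $\nu(e)=\min(e,e^2)$. Uniform convexity for $e\le1$, and convexity for $e\ge1$, give $c_0>0$ with
\begin{equation}\label{eq:lower}
\ell\ge c_0\nu(e)-C\rho^2.
\end{equation}
We also have $\ell=O(e^2+\rho^2)$ for bounded $e$. The flow of $X$ preserves $F$ and has Lipschitz constant at most $\exp(C|t|)$. Therefore, wherever $\rho$ is differentiable,
\begin{equation}\label{eq:drho}
|d\rho\cdot v|\le|d\rho\cdot X|+e\le C\rho+e .
\end{equation}

Let $x\in F$, let $\alpha$ be the integral curve of $X$ with $\alpha(0)=x$, and let $y\in\T^n$. The two halves of
\begin{equation}\label{eq:arc}
t\mapsto\alpha(t)+(1-2|t|)(y-x),\qquad |t|\le\tfrac12,
\end{equation}
join $F$ to $y$ and $y$ to $F$. Along them $\rho\le|y-x|$ and $e\le C|y-x|$. So on each half $\int\ell\le C_1|y-x|^2$, for a constant $C_1>0$ that we now fix. When $x$ is a point of $F$ nearest to $y$, we call these halves the \emph{connecting arcs} of $y$.

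\subsection{Bounded time intervals}

\begin{lem}\label{lem:finite}
For each $T>0$ there is $j\ge1$ such that $W=\max(j\rho-1,0)$ satisfies $\int_\gamma(\ell+W)\,dt\ge0$ for all curves $\gamma:[-T,T]\to\T^n$ with endpoints in $F$.
\end{lem}
\begin{proof}
Suppose that $\gamma_j$ violates the inequality for each $j$. The actions of these curves are bounded above. By Tonelli's theorem, a subsequence converges uniformly to an absolutely continuous curve $\gamma_0$ with $\int_{\gamma_0}\ell\le0$.

Since $\ell$ is bounded below, $\int\rho(\gamma_j)\to0$, so $\gamma_0$ lies in $F$. By \eqref{eq:lower} it is an integral curve of $X$. Thus $\gamma_0(t)=\pi\phi_tz_0$ for some $z_0\in K$.

Define $z_j,z_j'\in K$ by $\pi\phi_{-T}z_j=\gamma_j(-T)$ and $\pi\phi_Tz_j'=\gamma_j(T)$. Both tend to $z_0$. Let $x_j,x_j'$ be their projections and $y_j=\gamma_j(0)$. For large $j$, Lemma~\ref{lem:weier} on $[-T,0]$ and on $[0,T]$ gives
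\[
\Delta(z_j,y_j,z_j')\le\int_{\gamma_j}\ell<0 .
\]
Hence $r_j=|y_j-x_j|+|y_j-x_j'|$ is positive, for otherwise $z_j=z'_j$ and $\Delta=0$. By \eqref{eq:whit} we may assume that
\[
\frac{z_j'-z_j}{r_j}\to(h,k),\qquad \frac{\sigma_u(z_j,z_j')}{r_j^2}\to a,\qquad\frac{y_j-x_j}{r_j}\to\xi .
\]
Then $|\xi|+|\xi-h|=1$. Lemma~\ref{lem:exp}, the strict inequalities \eqref{eq:green} and Lemma~\ref{lem:var} yield
\[
2a\ge Q_T((h,k),\xi)>Q_\infty((h,k),\xi)\ge\Sg_{z_0}(h,k).
\]
This contradicts the cone condition.
\end{proof}

\subsection{Unbounded time intervals}
We now cut a long curve into pieces and average over the positions of the cuts, as in localization arguments for Schrödinger operators. The cost $C_1\rho^2$ of a cut near $F$ does not depend on the length of the pieces, so the cost per unit time can be made small.

\begin{lem}\label{lem:long}
For each integer $i\ge1$ there are $\delta_i>0$ and a Lipschitz function $g_i$ such that on $\{\rho<\delta_i\}$
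\[
|g_i|\le2C_1\rho^2,\qquad dg_i(x)\cdot v\le\ell(x,v)+\frac{C_1}{i}\rho^2\quad\text{for a.e. $x$ and all $v$.}
\]
\end{lem}
\begin{proof}
Take $j$ and $W$ from Lemma~\ref{lem:finite} with $T=i+\frac12$. Put
\[
\delta_i=1/j,\qquad b=C_1\rho^2+W,\qquad V_i=W+b/i.
\]
The functions $W$ and $V_i$ are nondecreasing functions of $\rho$.

Let $\gamma$ be a curve of finite action and any duration, with endpoints in $F$. Extend it to $\R$ by integral curves of $X$, along which $\ell=W=b=0$. Attach connecting arcs to both ends of $\gamma|_{[t,t+2i]}$. Lemma~\ref{lem:finite} gives
\[
b(\gamma(t))+\int_t^{t+2i}(\ell+W)+b(\gamma(t+2i))\ge0 .
\]
Integrating over $t\in\R$ and dividing by $2i$, we obtain $\int_\gamma(\ell+V_i)\ge0$.

Let $g_i(y)$ be the infimum of $\int(\ell+V_i)$ over curves from $F$ to $y$. The incoming connecting arc gives $g_i\le C_1\rho^2+V_i$. The outgoing arc and the inequality just proved give $g_i\ge-C_1\rho^2-V_i$.

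By concatenation, the increment of $g_i$ along any curve is at most $\int(\ell+V_i)$. So $g_i$ is Lipschitz, and $dg_i\cdot v\le\ell+V_i$ wherever it is differentiable. Finally, $V_i=C_1\rho^2/i$ on $\{\rho<\delta_i\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
We glue the functions $\tilde g_i=(1-1/i)g_i$. By Lemma~\ref{lem:long} and \eqref{eq:lower},
\begin{equation}\label{eq:slack}
d\tilde g_i\cdot v\le\ell-\frac{c_0}{i}\nu(e)+\frac Ci\rho^2\qquad\text{a.e. on }\{\rho<\delta_i\}.
\end{equation}
Choose inductively $1>r_2>r_3>\cdots\to0$ with $r_i<\min(\delta_{i-1},\delta_i)$, and smooth functions $\chi_i$ with values in $[0,1]$ such that
\[
\chi_i=1\ \text{on }[0,r_{i+1}],\qquad\chi_i=0\ \text{on }[r_i,\infty),\qquad|\chi_i'(r)|\le\frac{c_0}{4C_1\,i\,r}.
\]
This is possible because $\int_0 dr/r$ diverges. Put $g=0$ on $F\cup\{\rho\ge r_2\}$, and
\[
g=\chi_i(\rho)\tilde g_i+(1-\chi_i(\rho))\tilde g_{i-1}\qquad\text{on }\{r_{i+1}\le\rho\le r_i\}.
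\]
Since $\tilde g_1=0$, the function $g$ is locally Lipschitz off $F$. It satisfies $|g|\le2C_1\rho^2$.

For $\rho\le1$ we have $\rho e\le\nu(e)+\rho^2$. So on the $i$-th shell, \eqref{eq:drho} gives
\[
|\chi_i'(\rho)(\tilde g_i-\tilde g_{i-1})\,d\rho\cdot v|\le\frac{c_0}{i}\rho(C\rho+e)\le\frac{c_0}{i}\nu(e)+\frac Ci\rho^2 .
\]
Combining this with \eqref{eq:slack} for $i$ and $i-1$, we get $dg\cdot v\le\ell+C\rho^2/i$ at almost every point of the shell, for all $v$. On $F$ and on $\{\rho\geq r_2\}$ we have $dg=0$ almost everywhere, and $0\le\ell+C\rho^2$.

Thus $dg\cdot v\le\ell+\eta(\rho)\rho^2$ almost everywhere, with $\eta$ as required. Taking $|v|=1$ bounds $dg$. As $|g|\le2C_1\rho^2$, it follows that $g$ is Lipschitz on $\T^n$. Put $w=f+g$ and maximize $dw\cdot v-L(x,v)$ over $v$.
\end{proof}

\section{Calibrated sets and Aubry sets}\label{sec:aubry}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
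Clearly (3) implies (1). Proposition~\ref{prop:nec}, applied to the modification, shows that (1) implies (2).

Assume (2), and take $w$ and $\eta$ from Proposition~\ref{prop:ext}. For each $m\in\Z$ with $2^{-m-1}\le\max\rho$, mollifying an indicator function gives a smooth $\beta_m\ge0$ that equals $1$ on $\{2^{-m-1}\le\rho\le2^{-m}\}$, is supported in $\{2^{-m-2}\le\rho\le2^{-m+1}\}$, and satisfies $|D^l\beta_m|\le C2^{lm}$ for $l\le2$. Set
\[
V=2\sum_m\big(\eta(2^{-m})+2^{-m}\big)4^{-m}\beta_m .
\]
Off $F$ this function is smooth and positive, and $D^lV=o(\rho^{2-l})$ for $l\le2$. So $V$ is $C^2$ with zero $2$-jet on $F$. Moreover $H(x,dw)\le V/2$ almost everywhere.

Hence $w$ is a subsolution of $H-V$ at level $0$. It calibrates the orbits in $K$, so this level is critical and $K\subset\tI(w)$.

Conversely, $w$ is also a subsolution of $H-V/2$. So $\int V=0$ along any curve calibrated for $H-V$. Such a curve lies in $F$ and has $\int\ell=0$. By \eqref{eq:lower} it is the projection of an orbit in $K$.
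\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The conditions are necessary by Theorem~\ref{thm:main} and by Mañé's theorem that the flow on an Aubry set is chain recurrent \cite{CDI}.

Let $K$ be admissible, take $V$ and $w$ as above, and let $\tA\subset K$ be the Aubry set of $H-V$. For a critical subsolution $w'$ of $H-V$, the function $\Lambda=(w-w')\circ\pi$ is nondecreasing along the orbits in $K$. We have $\tA=K$ if every such $\Lambda$ is constant along these orbits.

\emph{Item (3).} For $z,z'\in K$, the first half of \eqref{eq:arc} joins $\pi\phi_{-1/2}z$ to $\pi z'$, with $\int(\ell+V)\le C|z'-z|^2$. Therefore
\[
\Lambda(z')\ge\Lambda(\phi_{-1/2}z)-C|z'-z|^2 .
\]
Along a chain with $t_i\geq1$, this gives $\Lambda(z_{i+1})\ge\Lambda(\phi_{1/2}z_i)-C|\phi_{t_i}z_i-z_{i+1}|^2$. A closed chain through $z$ thus yields $\Lambda(z)\ge\Lambda(\phi_{1/2}z)-C\ep$. Since $z$ and $\ep$ are arbitrary, $\Lambda$ is invariant.

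\emph{Item (1).} The flow on the support of an invariant probability is non-wandering. So $\tA=K$ by item (3), and $K$ is then also the Mather set.

\emph{Item (2).} We use a Lyapunov function argument of the kind used in \cite{FFR}. For $C^2$ Hamiltonians with $n\le2$, the space $(\pi\tA,\delta_M)$ has zero one-dimensional Hausdorff measure \cite[Theorem 1.1]{FFR}. By \eqref{eq:delta}, $\Lambda(\tA)$ is a null set. Also, every $\Lambda$ is constant on each $\omega$-limit set in $K$, so these sets lie in $\tA$.

If $\Lambda$ is not invariant, choose $z\in K$, $t>0$ and $s\notin\Lambda(\tA)$ with $\Lambda(z)<s<\Lambda(\phi_tz)$. Every orbit starting in $N=K\cap\{\Lambda\ge s\}$ eventually enters $\{\Lambda>s\}$. By compactness, $\min_{\phi_TN}\Lambda>s$ for some $T\ge t$. A chain from $z$ with times at least $T$ and small enough jumps then enters $N$ and stays there. So $z$ is not chain recurrent.
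\end{proof}

\section{Smooth Hamiltonians}\label{sec:smooth}

\subsection{The limits of the converse}
The next example rests on Whitney's function that is not constant on an arc of critical points \cite{Whi}. For earlier uses of this phenomenon with Aubry sets, see \cite{Mat,FFR}.

\begin{prop}\label{prop:snow}
Let $0<\alpha\le1$. Each of the following occurs for some $n$, some smooth Tonelli Hamiltonian $H$ and some compact set $K\subset\{H=0\}$ of fixed points without conjugate points.
\begin{enumerate}
\item $K$ lies in the graph of $df$ for some $f\in C^{1,1}$, and $\cP_z(K)\subset C_z$ for all $z\in K$, but $K$ is not admissible.
\item $K$ is admissible, but no $C^{2,\alpha}$ modification of $H$ off $K$ has a subsolution at level $0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $2\le D<3$. Assouad's theorem \cite{Ass} gives a map $E:\T\to\R^{n-2}$, for some $n$, with $|E(s)-E(s')|$ comparable to $|s-s'|^{1/D}$. Let $\Gamma(s)$ be a small multiple of $(\cos2\pi s,\sin2\pi s,E(s))$, viewed in a chart of $\T^n$. Let $\lambda$ be a smooth $1$-form on $\T^n$ equal to $\frac1{2\pi}d\arg(x_1+ix_2)$ near $\Gamma$. Put $H=\frac12|p-\lambda(x)|^2$, and let $K$ be the graph of $\lambda$ over $\Gamma$.

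Near $K$, the Hamiltonian is the free one translated by a closed form. So $K$ consists of fixed points without conjugate points, $G_-=G_+=D\lambda$, and $\cP_z(K)\subset C_z$. For $u=0$, $x=\Gamma(s)$ and $x'=\Gamma(s')$, the trapezoid rule gives
\begin{equation}\label{eq:trap}
\sigma_0(z,z')=-(s'-s)+O(|x'-x|^3).
\end{equation}

(1) Take $D=2$. Then \eqref{eq:whit} holds with $u=0$, which provides $f$. Suppose some $u$ satisfies the lifted cone condition. As $\Sg_z\le0$, compactness gives $\sigma_u=o(|x'-x|^2)$ uniformly. The sum of $\sigma_u$ around the polygon with vertices $\Gamma(i/m)$ then tends to $0$ as $m\to\infty$. But this sum does not depend on $u$, and it tends to $-1$ by \eqref{eq:trap}.

(2) Take $2<D<2+\alpha/2$. By \eqref{eq:trap}, $K$ is admissible with $u=0$. Let $H'$ be a $C^{2,\alpha}$ modification. Near $K$,
\[
H'\ge\tfrac12|p-\lambda|^2-C(\rho+|p-\lambda|)^{2+\alpha}.
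\]
By strict convexity, the compact set $\{H'\le0\}$ meets the fibers over $\Gamma$ only in $K$. So its points with small $\rho$ are near $K$, and they satisfy $|p-\lambda|\le C\rho^{1+\alpha/2}$. A subsolution $w$ at level $0$ would therefore obey
\[
|w(x')-w(x)-(s'-s)|\le C|x'-x|^{2+\alpha/2}.
\]
Summing around the polygon gives $1\le Cm^{1-(2+\alpha/2)/D}$, which fails for large $m$.
\end{proof}

\subsection{Prescribing the Aubry set at a small scale}
Let $r=n-2\ge1$. For convenience, all circles now have length $10$. On the $(r+1)$-torus we use coordinates $q=(x,\theta)$, with $|\theta|\le5$, and momenta $P=(p,p_\theta)$. Our Hamiltonians have the form $\frac12|P|^2+Y(q)\cdot P-U(q)$ with $Y$ and $U$ smooth, and convergence means $C^\infty$ convergence of $Y$ and $U$.

A \emph{profile} is a function $\psi\in C_c^\infty(\R^r)$ with $\psi(0)=0$, $d\psi(0)=0$ and $\|D^2\psi\|<1$. Given a profile and $\ep>0$, put
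\[
\mu=\exp(-2/\ep),\qquad\varphi(y)=\mu^2\psi(y/\mu),\qquad H^\flat_\ep=\tfrac12|P|^2+\ep p_\theta-\tfrac12|x|^2 .
\]
For $h\in\R^r$, let $\zeta(h)$ be the point of $\{H^\flat_\ep=0\}$ given by
\[
q=(\mu h,0),\quad p=\mu\,d\psi(h),\quad p_\theta=\big(\ep^2+\mu^2|h|^2-\mu^2|d\psi(h)|^2\big)^{1/2}-\ep .
\]
For fixed $h$ we have $p_\theta=O(\mu^2/\ep)$.

\begin{lem}\label{lem:family}
For every profile and all small $\ep$, there is a Hamiltonian $H_\ep$ with critical value $0$ and a critical subsolution $w_\ep$ such that:
\begin{enumerate}
\item over a fixed neighborhood of $q=0$, we have $H_\ep=H^\flat_\ep$ and $w_\ep(x,0)=\varphi(x)$;
\item as $\ep\to0$, $H_\ep\to H_0$ and $w_\ep\to w_0$ uniformly, with limits independent of the profile;
\item for each $h$, the point $\zeta(h)$ lies in the Aubry set of $H_\ep$ when $\ep$ is small.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: a subsolution of $H^\flat_\ep$ on $\R^{r+1}$.}
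The least action from $(y,0)$ to $(x,\theta)$ in time $t$ is
\[
A(t,y)=\tfrac12\tanh t\,|x|^2+\tfrac12\coth t\,\Big|y-\frac{x}{\cosh t}\Big|^2+\frac{(\theta-\ep t)^2}{2t}.
\]
For $\theta\ge0$, put $f(x,\theta)=\inf_{t>0,\,y}\{\varphi(y)+A(t,y)\}$. This is a subsolution at level $0$. So is $(x,\theta)\mapsto\varphi(x)$, because $|d\varphi(x)|\le|x|$. Hence $f(x,0)=\varphi(x)$.

For $\theta\le0$, put $f(x,\theta)=-\check f(x,-\theta)$, where $\check f$ is built in the same way from $-\psi$. Since $H^\flat_\ep$ is even in $p$, the resulting $f$ is a subsolution on $\R^{r+1}$. As $\ep\to0$, these locally equi-Lipschitz functions converge to
\[
\operatorname{sign}(\theta)\,\inf_{t>0}\big\{\tfrac12\tanh t\,|x|^2+\theta^2/(2t)\big\},
\]
which does not depend on $\psi$.

\emph{Step 2: regularity for $|x|\le\frac12$ and $1\le|\theta|\le4$.}
By symmetry we may take $\theta>0$. For $0<\tau\le1$, let
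\[
\Psi(\tau,\xi)=\min_y\big\{\psi(y)+|y-\xi|^2/(2\tau)\big\}.
\]
The expression in braces is uniformly convex in $y$. So $\Psi$ is smooth and bounded, and it vanishes when $\xi\notin\operatorname{supp}\psi$. Minimizing first in $y$, we get
\[
f=\tfrac12|x|^2+\inf_{t>0}\Big\{\frac{(\theta-\ep t)^2}{2t}+R(t,x)\Big\},
\]
where
\[
R(t,x)=\tfrac12(\tanh t-1)|x|^2+\mu^2\Psi\Big(\tanh t,\frac{x}{\mu\cosh t}\Big).
\]
For $t\le1/(2\ep)$, the quantity under the infimum is at least
\[
\frac1{8t}-\frac14\exp(-2t)-O(\mu^2)\ge\frac{\ep}{8}-O(\mu^2).
\]
At $t=\theta/\ep$ it is at most $O(\mu^2)$. So with $s=\ep t$,
\[
f=\tfrac12|x|^2+\ep\min_{s\ge1/2}\Big\{\frac{(\theta-s)^2}{2s}+\ep^{-1}R(s/\ep,x)\Big\}.
\]
The second term and its $s$-derivatives tend to $0$ uniformly. The first term has derivative $\frac12(1-\theta^2/s^2)$. Hence there is exactly one critical point $s\ge\frac12$. It is a nondegenerate minimum, and $s=\theta+o(1)$. It follows that $f$ is smooth in this region. Being a value function, it solves $H^\flat_\ep(q,df)=0$ there. Also
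\begin{equation}\label{eq:ftheta}
\partial_\theta f=\ep(\theta-s)/s=o(\ep).
\end{equation}

Each $x$-derivative of the term containing $\Psi$ brings a factor $1/(\mu\cosh t)$. This factor is bounded if $s\ge2$. It is also bounded on the support of that term if $|x|\ge\frac1{10}$. By the implicit function theorem, $f\to\operatorname{sign}(\theta)|x|^2/2$ in $C^\infty$ on the part of our region outside
\[
E=\{|\theta|\le1\}\cup\{|x|\le\tfrac1{10},\ |\theta|\le3\}.
\]

\emph{Step 3: the Hamiltonian.}
We first work over $\{|x|\le\frac12\}$. Fix a smooth $\chi(q)\in[0,1]$ that equals $1$ near $E$ and vanishes on
\[
\{|x|\ge\tfrac15,\ |\theta|\ge\tfrac32\}\cup\{|\theta|\ge4\}.
\]
Fix a smooth $b(\theta)\ge0$ that equals $1$ for $|\theta|\le4$ and vanishes only at $\theta=\pm5$. Put $w_\ep=\chi f$ and $X=\chi\nabla f+\ep b\,\partial_\theta$. Let $H_\ep=H^\flat_\ep$ over $E$, and use Mañé's Hamiltonian of $X$ elsewhere:
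\[
H_\ep=\tfrac12|P-dw_\ep|^2+X\cdot(P-dw_\ep)\qquad\text{for }|\theta|\ge1 .
\]
For $|\theta|\ge1$, this expression equals $H^\flat_\ep$ wherever $\chi$ is locally $1$, because $f$ solves the equation there. So $H_\ep$ is well defined and smooth, and $w_\ep$ is a subsolution at level $0$.

To extend to the torus, multiply $Y$, $U$ and $w_\ep$ by a fixed cutoff that equals $1$ for $|x|\le\frac13$ and is supported in $\{|x|<\frac12\}$. Then add to $U$ a fixed smooth nonnegative function that vanishes for $|x|\le\frac14$ and is large for $|x|\ge\frac13$. For small $\ep$, the quantities $Y$, $U$, $w_\ep$ and $dw_\ep$ have bounds independent of $\psi$, so $w_\ep$ remains a subsolution. Items (1) and (2) follow from Steps 1 and 2.

Over the disc $Z=\{|x|\le\frac14,\ \theta=5\}$, the Lagrangian is $\frac12|\dot q|^2$. Thus the critical value is $0$, and every critical subsolution is constant on $Z$.

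\emph{Step 4: the orbit of $\zeta(h)$.}
Under $H^\flat_\ep$, this orbit has constant $\dot\theta=\ep(1+o(1))$, and $|x(t)|\le\mu|h|\exp|t|$. So $x=o(1)$ while $|\theta|\le\frac32$, and this piece is also an orbit of $H_\ep$.

Suppose it reaches $(x,1)$ at time $t$. Its initial momentum in $x$ is $d\varphi(\mu h)$ and its energy is $0$. Hence $(t,\mu h)$ is a critical point of the function defining $f(x,1)$. By convexity in $y$ and uniqueness in Step 2, it is the minimizer. Together with the symmetric argument, this shows that the orbit is calibrated for $|\theta|\le1$.

For $|\theta|\ge1$, the orbit follows $X$ on the graph of $dw_\ep$ and remains calibrated. By \eqref{eq:ftheta}, $\theta$ increases along it. By the choice of $\chi$, it stays in $\{|x|\le\frac15\}$. So it converges to $Z$ in both time directions.

For any critical subsolution $w'$, the function $w_\ep-w'$ is nondecreasing along the orbit and has equal limits at both ends. It is therefore constant, which proves (3).
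\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We add a variable $\eta$ with momentum $p_\eta$. Our Hamiltonian will have the $2$-jet of $\frac12(|P|^2+p_\eta^2-|x|^2)$ at the origin, where therefore $G_\pm=\pm I_r\oplus0$. The cone $\hC_0$ consists of the vectors
\begin{equation}\label{eq:model}
\big((h,\vartheta),(k,0),a\big),\qquad\vartheta\in\R^2,\quad|a|\le h_+\cdot h_-,\quad\text{where }h_\pm=\tfrac12(h\pm k).
\end{equation}

\emph{Part 1.} Call such a vector \emph{good} if $k=d\psi(h)$ and $a=\psi(h)-\frac12k\cdot h$ for some profile $\psi$. We claim that every vector \eqref{eq:model} is a limit of vectors defined by these formulas. Consider
\[
\psi_\pm(y)=\pm\big(\tfrac12|y|^2-\operatorname{dist}(y,[0,h_\pm])^2\big).
\]
Their gradients $\pm(2\Pi_\pm-I)$ are $1$-Lipschitz, where $\Pi_\pm$ is the nearest point projection to the segment $[0,h_\pm]$. Since $h_+\cdot h_-\ge0$, we have $\Pi_\pm h=h_\pm$. So $d\psi_\pm(h)=k$ and $\psi_\pm(h)-\frac12k\cdot h=\pm h_+\cdot h_-$. A convex combination of $\psi_+$ and $\psi_-$ thus realizes the given $a$.

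Multiply this combination by a constant slightly less than $1$, mollify it, and subtract its affine part at $0$. Then multiply by $\beta(\delta\log(1+|y|^2))$, where $\beta$ is a cutoff equal to $1$ near $0$. The last operation raises the bound on the Hessian by only $O(\delta)$. We obtain profiles that approximate the combination in $C^1_{\rm loc}$, which proves the claim.

\emph{Part 2.} Given $\psi$, $h$ and $\vartheta=(\vartheta_1,\vartheta_2)$, consider the points $\zeta(0)=0$ and $\zeta'=\phi_{\mu\vartheta_1/\ep}\,\zeta(h)$ of the Aubry set of $H_\ep$. As $\ep\to0$, the point $\zeta'$ satisfies
\begin{equation}\label{eq:blow}
\begin{gathered}
q=\mu(h,\vartheta_1)+o(\mu),\qquad P=\mu(d\psi(h),0)+o(\mu),\\
w_\ep(q)=\mu^2\psi(h)+o(\mu^2).
\end{gathered}
\end{equation}
For the last estimate, note that $w_\ep$ changes by $\int P\cdot dq=O(\mu^3/\ep)$ along this piece of orbit.

\emph{Part 3.} By Part 1, we can choose a sequence of triples $(\psi,h,\vartheta)$ whose associated vectors accumulate at every point of $\hC_0$. Apply Lemma~\ref{lem:family} to the $j$-th triple with a small parameter $\ep_j$, and denote the results by $H_j$, $w_j$, $\mu_j$ and $\zeta'_j$. The limit $w_0$ is a subsolution of $H_0$ at level $0$.

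Let $R_0$ be a common Lipschitz constant of $w_0$ and the $w_j$, and put
\[
\kappa_j=\|w_j-w_0\|_\infty+\sup_{|P|\le R_0}|H_j-H_0|.
\]
Fix smooth functions $\chi_j(\eta)\in[0,1]$ with disjoint supports shrinking to $0$, such that $\chi_j=1$ on an open interval $J_j$. Define
\begin{align*}
H&=\tfrac12p_\eta^2+H_0+\sum_j\Big(\chi_j(H_j-H_0)-2\kappa_j\chi_j(1-\chi_j)-\tfrac12\kappa_j^2(\chi_j')^2\Big),\\
w&=w_0+\sum_j\chi_j(w_j-w_0).
\end{align*}
If $\ep_j\to0$ fast enough, then $H$ is a smooth Tonelli Hamiltonian with the announced $2$-jet, and $w$ is Lipschitz. On the support of $\chi_j$, convexity gives
\[
\big(\chi_jH_j+(1-\chi_j)H_0\big)(q,\partial_qw)\le2\kappa_j\chi_j(1-\chi_j)
\]
almost everywhere, and $|\partial_\eta w|\le\kappa_j|\chi_j'|$. So $w$ is a subsolution at level $0$.

For $\eta\in J_j$ we have $H=\frac12p_\eta^2+H_j$. Any subsolution of $H$ restricts on such a slice to a subsolution of $H_j$ at the same level. Hence $0$ is critical for $H$, and $\tA$ contains every point $(\zeta,\eta,p_\eta=0)$ with $\eta\in J_j$ and $\zeta$ in the Aubry set of $H_j$.

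Let $\eta_j$ be the midpoint of $J_j$. For $\ep_j$ small enough, the points $z_j=(0,\eta_j,0)$ and $z_j'=(\zeta_j',\eta_j+\mu_j\vartheta_2,0)$ lie in $\tA$ and tend to the origin, which therefore lies in $\tA$. By \eqref{eq:blow}, we may also arrange that
\[
\big(\mu_j^{-1}(z_j'-z_j),\ \mu_j^{-2}\sigma_w(z_j,z_j')\big)
\]
is within $1/j$ of the vector associated with the $j$-th triple. Thus $\hC_0\subset\hP_0(\tA,w)$, and by projection $C_0\subset\cP_0(\tA)$. The reverse inclusions follow from Proposition~\ref{prop:nec}.
\end{proof}

\end{document}
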